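\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tv}{\tilde v}
\newcommand{\Var}{\operatorname{Var}}

\title{\bf Reporting Lags and Insider Profits\\ in the Kyle Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $N$-round Kyle model when each trade of the insider is published with a lag of $\ell$ rounds. The known cases are immediate disclosure ($\ell=1$) and no disclosure. We prove that a linear equilibrium exists for every $N$ and $\ell$. As $N$ grows, the insider's profit in every linear equilibrium converges to the fraction $\cos^{\ell+1}\!\big(\frac{\pi}{2\ell+2}\big)$ of her profit in Kyle's continuous auction, and the reports account for the fraction $\sin^2\!\big(\frac{\pi}{2\ell+2}\big)$ of price discovery. No strategy, linear or not, earns more than this limit against competitive prices. Consequently, a lag that is fixed in calendar time has no effect on profits in the limit of frequent trading. For any payoff distribution with finite variance, the same fraction is the sharp asymptotic bound on what the insider can keep.
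\end{abstract}

\section{Introduction}

Mandatory disclosure of insider trades is usually added to the \cite{Kyle} model by assuming that each trade is published before the next one can be made. Under this assumption, \cite{HHL} show that the insider adds noise to her orders, and her profit is one half of the profit in Kyle's continuous auction. Later papers introduce risk aversion, competing insiders, or imperfectly competitive market makers, and they keep the assumption; see \cite{Zhang}, \cite{GongLiu}, and \cite{KimChoi}.

Actual rules allow a delay, and its length is what regulators adjust. The Sarbanes--Oxley Act, for instance, shortened the filing deadline for corporate insiders from the tenth day of the following month to two business days. Under either rule an insider can trade repeatedly while her reports are pending. To our knowledge, the multi-period model has been solved only for immediate disclosure and for no disclosure. For the lags in between, it has not been known whether an equilibrium exists or how much the insider earns. This paper answers both questions.

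A lag makes the usual backward induction difficult. Market makers must estimate the unreported trades together with the payoff, so the scalar difference equations of Kyle become matrix equations. The insider must also be willing to randomize, so her second-order conditions cannot all be strict. We avoid the recursion. In a linear equilibrium the insider's orders are uncorrelated with the public history, and this restriction is linear in the covariance matrix of her strategy. Her problem therefore reduces to a convex program. Its Lagrange multipliers turn out to be the market makers' updating rule, and only the $N$ price impacts remain to be found. A fixed point argument delivers them for every horizon $N$ and lag $\ell$.

Two forces then determine the profit. First, the insider gains only what noise traders lose, and they lose only if their orders move the price. A report reveals the noise trade in the reported round, so the price effect of that trade must be reversed within $\ell$ rounds. The reversal must also be unpredictable, because the price is a martingale. These requirements limit the size of the initial effect. Second, the insider can always hide behind an order flow that is white noise and independent of the published reports. Price impacts must be large enough that she does not prefer this strategy.

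The two forces give the same constant. Let $\sigma_v^2$ be the variance of a normal payoff, and let $\sigma_u^2$ be the variance of noise trades per round. For $\ell\le N$, the expected profit $\Pi$ in every linear equilibrium satisfies
\begin{equation}\label{intro}
\kappa_\ell\sqrt{N-\ell+1}\;\le\;\frac{\Pi}{\sigma_v\sigma_u}\;\le\;\kappa_\ell\sqrt N,
\qquad \kappa_\ell:=\cos^{\ell+1}\Big(\frac{\pi}{2\ell+2}\Big).
\end{equation}
The value $\kappa_1=1/2$ recovers \cite{HHL}. One more round of delay raises the fraction to $0.65$, and a lag of ten rounds raises it to $0.89$. We also find the limiting market depth, the speed of price discovery, and the share of price discovery that occurs when reports are filed.

We then turn to general payoff distributions. The benchmark is now the profit in the continuous-time equilibrium of \cite{Back}. We show that $\kappa_\ell$ is again the largest fraction of the benchmark that any strategy can earn against competitive prices as $N$ grows. A reporting rule therefore gives noise traders a guarantee that does not depend on the prior or on the equilibrium being played.

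Three lines of earlier work bear on these results. The first concerns disclosure of trades. In addition to the papers above, \cite{FH} and \cite{JN} show that disclosure can invite manipulation. \cite{YangZhu} obtain mixed strategies in a two-period model in which other traders see a signal of the insider's first order. Our model differs in that several reports are pending at each date.

The second concerns bounds on insider profits. In the one-period normal model, \cite{BB} show that commitment has no value to the insider. \cite{MT} prove a sharp universal bound on the losses of noise traders in that model, and they obtain uniqueness by showing that every equilibrium attains it. Their bound is the case $N=\ell=1$ of ours, and we also pair a universal upper bound with an equilibrium lower bound. \cite{BCEL} derive the continuous-time pricing rule from optimal transport duality and express the profit as a maximal covariance. For general payoffs, we use the central limit approach to maximal covariances of \cite{DeMeyer}.

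The third is approximation theory. Hal\'asz asked how large $|p(0)|$ can be when a polynomial $p$ of degree $\ell$ is bounded by one on the unit circle and vanishes at $1$. \cite{LSV} showed that the answer is $\kappa_\ell$. Our contribution is to reduce the trading problem to this one and to show that equilibria reach its value in the limit.

Section \ref{sec:model} sets up the model, reformulates the equilibrium, and derives the upper bound. Section \ref{sec:normal} treats normal payoffs, and Section \ref{sec:general} treats general payoffs. Section \ref{sec:conclusion} lists what remains open. All proofs are in the appendix.

\section{Model setup}\label{sec:model}

\subsection{Delayed reporting and equilibrium}

An asset with payoff $\tv$ is traded in rounds $n=1,\dots,N$. The noise trades $u_1,\dots,u_N$ are independent $N(0,\sigma_u^2)$ variables, independent of $\tv$. We choose units so that
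\[
\E[\tv]=0,\qquad \sigma_v=\sigma_u=1.
\]
Profits in the original units are obtained by multiplying by $\sigma_v\sigma_u$. We write $\|\cdot\|$ for the $L^2$ norm of a random variable.

A risk-neutral insider observes $\tv$ at the start. She can randomize using a private sequence $\epsilon=(\epsilon_1,\epsilon_2,\dots)$ of independent standard normal variables, independent of $(\tv,u)$. She sees past order flows and therefore knows past noise trades. A \emph{strategy} is a vector $x=(x_1,\dots,x_N)$ of square-integrable orders such that $x_n$ is measurable with respect to
\[
\mathcal I_n:=\sigma(\tv,\epsilon,u_1,\dots,u_{n-1}).
\]
The strategy is \emph{Gaussian} if each $x_n$ is a finite linear combination of these variables.

Market makers observe the order flow $y_n=x_n+u_n$. For a given lag $\ell\ge1$, the order $x_j$ is published just before round $j+\ell$. Since $y_j$ is already known, publishing $x_j$ is the same as publishing $u_j$. The public history before round $n$ is thus the vector
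\[
h_n:=(y_1,\dots,y_{n-1},\,u_1,\dots,u_{n-\ell}).
\]
The case $\ell=1$ is the model of \cite{HHL}, and the case $\ell\ge N$ is the sequential auction model of \cite{Kyle}. Let $\G_n:=\sigma(h_n,y_n)$. Prices are \emph{competitive} for the strategy $x$ if
\begin{equation}\label{price}
P_n=\E[\tv\,|\,\G_n],\qquad 1\le n\le N.
\end{equation}

\begin{definition}\label{def:eq}
An equilibrium is a strategy $x$ and a pricing rule $P_n=H_n(h_n,y_n)$ such that
\begin{enumerate}
\item[(i)] prices are competitive for $x$;
\item[(ii)] given the functions $H_1,\dots,H_N$, the strategy $x$ maximizes $\E\big[\sum_n x_n(\tv-P_n)\big]$ among all strategies for which this expectation is defined.
\end{enumerate}
The equilibrium is linear if every $H_n$ is affine. The coefficient $\lambda_n$ of $y_n$ in $H_n$ is then called the price impact.
\end{definition}

Linearity restricts only the pricing rule. The insider's strategy and her deviations may be nonlinear.

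\subsection{An equivalent formulation}

Adapting the terminology of \cite{Cho}, we call a strategy \emph{inconspicuous} if $\E[x_n]=0$ and $\E[x_nh_n]=0$ for all $n$. Against any affine pricing rule with price impacts $\lambda=(\lambda_1,\dots,\lambda_N)$, such a strategy earns
\begin{equation}\label{U}
U_\lambda(x):=\sum_{n=1}^N\big(\E[\tv x_n]-\lambda_n\E[x_n^2]\big).
\end{equation}
The response of prices to past orders and reports does not enter \eqref{U}. The next result shows that it can also be left out of the search for an equilibrium.

\begin{proposition}\label{prop:equiv}
Suppose that $\tv$ is normal.
\begin{enumerate}
\item[(i)] In every linear equilibrium, $\lambda_n>0$ and $\E[x_n|h_n]=0$ for all $n$. The strategy $x$ maximizes $U_\lambda$ among inconspicuous strategies, and
\begin{equation}\label{fixed}
\lambda_n=\frac{\E[\tv x_n]}{1+\E[x_n^2]},\qquad 1\le n\le N.
\end{equation}
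The expected profit in round $n$ equals $\lambda_n$.
\item[(ii)] Conversely, suppose that a Gaussian inconspicuous strategy $x$ maximizes $U_\lambda$ among inconspicuous strategies and satisfies \eqref{fixed}. Then $x$ is part of a linear equilibrium with price impacts $\lambda$.
\end{enumerate}
\end{proposition}

To see why (ii) holds, let $\gamma_n$ be the multiplier for the constraint $\E[x_nh_n]=0$. The Lagrangian is the insider's expected profit under the rule $P_n=\gamma_n\cdot h_n+\lambda_ny_n$, so $x$ is an unconstrained best response to this rule. Her first-order condition equates the expected mispricing with a linear combination of her current and expected future orders. Market makers cannot predict these orders, so they cannot predict the mispricing either.

\subsection{Profits and an extremal problem for polynomials}

In this subsection the payoff distribution and the strategy are arbitrary, and prices are competitive. Let $\Pi(x)$ be the insider's expected profit. Let $\G_0$ be trivial, and put $\G_m:=\sigma(\tv,\epsilon,u)$ for $m>N$. Then $P_m:=\E[\tv|\G_m]$ is a martingale with $P_0=0$ and $P_m=\tv$ for $m>N$. We write $\Delta P_m=P_m-P_{m-1}$ and collect the price responses to $u_n$ in the polynomial
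\[
f_n(z):=\sum_{j=0}^{\ell}\E[u_n\Delta P_{n+j}]\,z^j .
\]

\begin{lemma}\label{lem:rep}
For every $n$, we have $f_n(0)=\E[u_nP_n]=\E[x_n(\tv-P_n)]$ and $f_n(1)=0$. For $1\le r\le s\le N$ and complex $z$ with $|z|=1$,
\begin{equation}\label{bessel}
\sum_{n=r}^s|f_n(z)|^2\le\|P_{s+\ell}-P_{r-1}\|^2 .
\end{equation}
\end{lemma}

The value $f_n(0)$ is the profit in round $n$. The identity $f_n(1)=0$ says that the effect of $u_n$ on the price has vanished once the report is public. The bound \eqref{bessel} reflects the martingale property of prices. Maximizing the first quantity subject to the other two restrictions is the problem of Hal\'asz.

To describe its solution, define polynomials $A_k$ and $B_k$ by
\begin{equation}\label{AB}
\begin{pmatrix}A_k(z;\theta)\\ B_k(z;\theta)\end{pmatrix}
:=\begin{pmatrix}\cos\theta&-z\sin\theta\\ \sin\theta&z\cos\theta\end{pmatrix}^{k}
\begin{pmatrix}1\\0\end{pmatrix},\qquad k\ge1 .
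\end{equation}
They have real coefficients and degree at most $k-1$. The matrix is unitary for $|z|=1$ and is a rotation for $z=1$. Hence
\begin{equation}\label{ABprop}
\begin{gathered}
A_k(0;\theta)=\cos^k\theta,\qquad A_k(1;\theta)=\cos k\theta,\qquad B_k(1;\theta)=\sin k\theta,\\
|A_k(z;\theta)|^2+|B_k(z;\theta)|^2=1\quad\text{for }|z|=1 .
\end{gathered}
\end{equation}
Set $\theta_\ell:=\pi/(2\ell+2)$, so that $\kappa_\ell=\cos^{\ell+1}\theta_\ell$, and let $f^*(z):=A_{\ell+1}(z;\theta_\ell)$.

\begin{lemma}\label{lem:poly}
Let $p$ be a complex polynomial with $|p|\le1$ on the unit circle.
\begin{enumerate}
\item[(i)] If $\deg p\le k-1$ and $|p(1)|=\cos\varphi$ with $\varphi\in[0,\pi/2]$, then $|p(0)|\le\cos^k(\varphi/k)$.
\item[(ii)] If $\deg p\le\ell$ and $p(1)=0$, then $|p(0)|\le\kappa_\ell$. Moreover, $p(0)=\kappa_\ell$ only if $p=f^*$.
\item[(iii)] There are $\ell$ distinct points $z\ne1$ on the unit circle at which $|f^*(z)|=1$.
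\end{enumerate}
\end{lemma}

The inequality in (ii) is the theorem of \cite{LSV}. We include a proof because we need the other statements as well. It rests on the lattice factorization of lossless filters; see \cite{Vaid}. The two lemmas give the upper bound.

\begin{proposition}\label{prop:upper}
For every payoff distribution with unit variance and every strategy, competitive prices imply
\begin{equation}\label{window}
\sum_{n=r}^s\E[x_n(\tv-P_n)]\le\kappa_\ell\sqrt{s-r+1}\;\|P_{s+\ell}-P_{r-1}\|,\qquad 1\le r\le s\le N.
\end{equation}
In particular, $\Pi(x)\le\kappa_\ell\sqrt N$.
\end{proposition}

Optimality of $x$ plays no role here. The bound applies to nonlinear equilibria, and to an insider who can commit to her strategy.

\section{Normally distributed payoff}\label{sec:normal}

Throughout this section $\tv\sim N(0,1)$. We first establish existence and determine the profit, and then describe equilibrium prices.

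\subsection{Existence and equilibrium profit}

\begin{proposition}\label{prop:exist}
For every $N\ge1$ and $\ell\ge1$, there is a linear equilibrium with a Gaussian strategy.
\end{proposition}

When $N>\ell$, this strategy must be mixed. Otherwise $x_1$ would be a nonzero multiple of $\tv$, the first report would reveal the payoff, and \eqref{fixed} would give $\lambda_{\ell+1}=0$. Dissimulation in the sense of \cite{HHL} thus occurs at every lag. The following is our main result.

\begin{proposition}\label{prop:main}
In every linear equilibrium, the insider's expected profit $\Pi$ satisfies
\[
\max_{1\le k\le\min\{\ell,N\}}\kappa_k\sqrt{N-k+1}\;\le\;\Pi\;\le\;\kappa_\ell\sqrt N .
\]
\end{proposition}

The lower bound comes from a single deviation, which we illustrate for $\ell=2$. The insider draws independent standard normal variables $\eta_0,\dots,\eta_N$ subject to $\eta_1+\dots+\eta_{N-1}=\sqrt{N-1}\,\tv$. She also draws a fictitious $u_0$, and she submits
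\[
x_n=\frac{\eta_n+\eta_{n-1}}{\sqrt3}-\frac{u_{n-1}}3 .
\]
She trades on each piece of information for two rounds and stops when the first of these trades is reported. This alone would make the order flow positively autocorrelated. Trading against the last noise order cancels the autocorrelation, so the strategy is inconspicuous. By \eqref{U}, it earns $\frac2{\sqrt3}\sqrt{N-1}-\frac79\sum_n\lambda_n$. This cannot exceed the equilibrium profit $\Pi=\sum_n\lambda_n$. Therefore
\[
\Pi\ge\frac{3\sqrt3}{8}\sqrt{N-1}=\kappa_2\sqrt{N-1}.
\]
For a general lag, the weights of the deviation are proportional to the coefficients of $A_\ell$ and $B_\ell$.

To compare with continuous trading, return to the original units and spread the $N$ rounds over $[0,T]$, with $\sigma_u^2=\sigma_Z^2T/N$. The profit in Kyle's continuous auction is $\Pi^{K}:=\sigma_v\sigma_Z\sqrt T$.

\begin{corollary}\label{cor:limit}
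Consider any sequence of linear equilibria with $N\to\infty$.
\begin{enumerate}
\item[(i)] If $\ell$ is fixed, then $\Pi/\Pi^K=\kappa_\ell+O(1/N)$. The constant $\kappa_\ell$ is strictly increasing in $\ell$, and $\kappa_\ell=1-\frac{\pi^2}{8(\ell+1)}+O(\ell^{-2})$.
\item[(ii)] If $\ell\to\infty$ at any rate, then $\Pi/\Pi^K\to1$.
\end{enumerate}
\end{corollary}

What matters is the number of trading opportunities within the reporting window. A deadline fixed in calendar time falls under (ii), however short it is. The halving of profits under immediate disclosure therefore survives frequent trading only if each report arrives before the next round.

\subsection{Market depth and price discovery}

Let $P_n^-:=\E[\tv|h_n]$. The price change in round $n$ is the sum of the response $P_n^--P_{n-1}$ to the report and the response $P_n-P_n^-$ to the order flow. Write $f^*(z)=\sum_{j=0}^\ell f_j^*z^j$.

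\begin{proposition}\label{prop:prices}
Fix $\ell$ and consider any sequence of linear equilibria with $N\to\infty$.
\begin{enumerate}
\item[(i)] For $0\le j\le\ell$,
\[
\frac1N\sum_{n=1}^N\Big(\sqrt N\,\E[u_n\Delta P_{n+j}]-f^*_j\Big)^2\to0 .
\]
In particular, $\frac1N\sum_n(\sqrt N\lambda_n-\kappa_\ell)^2\to0$.
\item[(ii)] For $0<\tau\le1$, we have $\Var(\tv-P_{\lfloor\tau N\rfloor})\to1-\tau$.
\item[(iii)] The variances of the two kinds of price change satisfy
\[
\sum_{n=1}^N\Var(P_n^--P_{n-1})\to\sin^2\theta_\ell,
\qquad \sum_{n=1}^N\Var(P_n-P_n^-)\to\cos^2\theta_\ell .
\]
\end{enumerate}
\end{proposition}

By (i), in all but a vanishing fraction of rounds the price impact is close to $\kappa_\ell$ times its value in Kyle's continuous auction. Part (i) also gives the path along which the effect of a noise trade is reversed. For $\ell=2$ we have $f^*(z)=\kappa_2(1-\frac23z-\frac13z^2)$, so two thirds of the effect disappears before the report is filed. By (ii), the lag does not change the limiting speed of price discovery. By (iii), it does change whether the market learns from reports or from order flow. Table \ref{tab} gives the magnitudes.

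\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\toprule
Lag $\ell$ & 1 & 2 & 3 & 5 & 10 & 20\\
\midrule
Profit relative to $\Pi^K$ & 0.500 & 0.650 & 0.729 & 0.812 & 0.894 & 0.943\\
Share of variance from reports & 0.500 & 0.250 & 0.146 & 0.067 & 0.020 & 0.006\\
\bottomrule
\end{tabular}
\caption{The limits $\kappa_\ell$ and $\sin^2\theta_\ell$.}\label{tab}
\end{table}

The reduction in profit is of order $1/\ell$, whereas the information in reports is of order $1/\ell^2$. With a lag of ten rounds, reports carry two percent of price variance but lower the profit by more than ten percent. A small market reaction to filings is therefore weak evidence that a reporting rule is ineffective. The direction of (iii) agrees with \cite{Brochet}, who finds larger returns around filings of insider purchases after the deadline was shortened.

\section{Generally distributed payoff}\label{sec:general}

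Now let $\tv$ have any distribution function $F$ with mean zero and variance one. Let $\Phi$ be the standard normal distribution function, and define
\[
C(F):=\int_0^1F^{-1}(q)\,\Phi^{-1}(q)\,dq .
\]
This is the maximal covariance between the payoff and a standard normal variable. It equals one for the normal distribution and is smaller otherwise. In the continuous-time model without disclosure, the insider earns $C(F)\sqrt N$ when the total variance of noise trades is $N$; see \cite{Back} and \cite{BCEL}.

\begin{proposition}\label{prop:general}
Let $\overline\Pi_N$ be the supremum of $\Pi(x)$ over all strategies, each facing its competitive prices. For every $F$ and every fixed $\ell$,
\[
\lim_{N\to\infty}\frac{\overline\Pi_N}{C(F)\sqrt N}=\kappa_\ell .
\]
In particular, along any sequence of equilibria the insider keeps asymptotically at most the fraction $\kappa_\ell$ of the continuous-time profit.
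\end{proposition}

An insider who can commit reaches this limit by converting the payoff into a normal signal with the same ranks and trading on the signal as in Section \ref{sec:normal}. For the upper bound, we use the dual of the polynomial problem to write the profit as the covariance between $\tv$ and a sum of martingale differences. Over long blocks of rounds, this sum has conditional variance at most $\kappa_\ell^2$ per round. A central limit theorem then bounds its covariance with $\tv$. As far as the maximal profit is concerned, a lag of $\ell$ rounds acts like multiplying the volatility of noise trades by $\kappa_\ell$.

\section{Conclusion}\label{sec:conclusion}

The Kyle model with a normal payoff has a linear equilibrium for every reporting lag. With many rounds, all linear equilibria have the same limiting profit, market depth, and pattern of price discovery. These limits are read off from one extremal polynomial. The same polynomial gives the sharp bound on insider profits for every payoff distribution with finite variance.

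Three questions are not settled here. We have not shown that the linear equilibrium is unique when $1<\ell<N$. For equilibria with nonlinear pricing rules we prove only the upper bound, and such equilibria could be less profitable. For non-normal payoffs, the bound is attained under commitment, and we do not claim that it is attained in equilibrium.

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{prop:equiv}}

Fix an affine pricing rule. There are constants $\Gamma_{mn}$, with $\Gamma_{nn}=\lambda_n$, such that under every strategy $P_m$ equals $\sum_{n\le m}\Gamma_{mn}x_n$ plus a fixed affine function of $u$. Suppose that $x$ is optimal. Add $t\xi$ to $x_n$, where $\xi$ is bounded and $\mathcal I_n$-measurable, and leave the other orders unchanged as random variables. The result is again a strategy. The derivative of the expected profit at $t=0$ must vanish, so
\begin{equation}\label{FOC}
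\E\Big[\tv-P_n-\sum_{m\ge n}\Gamma_{mn}x_m\,\Big|\,\mathcal I_n\Big]=0,\qquad 1\le n\le N.
\end{equation}
Note that $h_n$ is $\mathcal I_n$-measurable, and that its coordinates are among those of $h_m$ for $m\ge n$.

\medskip
\noindent\underline{Statement (i)}: Consider the strategy that orders $t\tv$ in round $n$ and nothing in the other rounds. Under it, $h_n$ is independent of $\tv$, so it earns $t-\lambda_nt^2$. The equilibrium profit is finite, and hence $\lambda_n>0$.

Competitive pricing gives $\E[\tv-P_n|h_n]=0$. Conditioning \eqref{FOC} on $h_n$ yields
\[
\lambda_n\E[x_n|h_n]+\sum_{m>n}\Gamma_{mn}\E[x_m|h_n]=0 .
\]
Backward induction on $n$ shows that $\E[x_n|h_n]=0$. Thus $x$ is inconspicuous. Every inconspicuous strategy earns $U_\lambda$, so $x$ maximizes $U_\lambda$ among them.

Since $u_n$ is independent of $\mathcal I_n$, we also have $\E[y_n|h_n]=0$. Therefore
\begin{equation}\label{split}
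P_n=\E[\tv|h_n]+\lambda_ny_n .
\end{equation}
The identity $\E[y_n(\tv-P_n)]=0$ now reads $\E[\tv x_n]=\lambda_n(1+\E[x_n^2])$, which is \eqref{fixed}. The profit in round $n$ is $\E[\tv x_n]-\lambda_n\E[x_n^2]=\lambda_n$.

\medskip
\noindent\underline{Statement (ii), Step 1}: We first describe the feasible second moments. Let $\mathcal K$ be the set of positive semidefinite matrices $K$, indexed by $(\tv,u,x)$, whose $(\tv,u)$ block is the identity and whose $(x_n,u_j)$ entry is zero for $j\ge n$. This set is closed and convex. It contains the second-moment matrix of every strategy.

Conversely, every $K\in\mathcal K$ comes from a Gaussian strategy. To see this, take a centered normal vector with covariance $K$, list it in the order $\tv,x_1,u_1,\dots,x_N,u_N$, and regress each variable on its predecessors. Each $u_n$ is uncorrelated with its predecessors, so it is its own residual. Hence $\tv$, the $u_n$, and the residuals of the $x_n$ are mutually independent. We may represent the residual of $x_n$ as a multiple of $\epsilon_n$. By induction, $x_n$ is then linear in $\tv,\epsilon_1,\dots,\epsilon_n,u_1,\dots,u_{n-1}$.

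\medskip
\noindent\underline{Step 2}: Both $U_\lambda$ and the vector $\Xi:=(\E[x_nh_n])_{n\le N}$ are linear functions of $K$. Let
\[
\mathcal K_0:=\{K\in\mathcal K:\Xi(K)=0\}.
\]
By Step 1, this is the set of second-moment matrices of inconspicuous strategies.

The identity matrix belongs to $\mathcal K_0$ and is positive definite. We can therefore make arbitrary small changes to its $(x_n,x_j)$ entries for $j<n$, and to its $(x_n,u_j)$ entries for $j\le n-\ell$, without leaving $\mathcal K$. The latter entries are coordinates of $\Xi$. The former then control the remaining coordinates $\E[x_ny_j]=\E[x_nx_j]+\E[x_nu_j]$. Thus $0$ is an interior point of $\Xi(\mathcal K)$.

The function $V(b):=\sup\{U_\lambda(K):K\in\mathcal K,\ \Xi(K)=b\}$ is concave. It exceeds $-\infty$ near $0$, and $V(0)=U_\lambda(x)$ is finite. Hence it is nowhere $+\infty$ and has a supergradient $\gamma=(\gamma_n)_{n\le N}$ at $0$. This means that
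\begin{equation}\label{lagr}
U_\lambda(K)-\gamma\cdot\Xi(K)\le U_\lambda(x)\qquad\text{for all }K\in\mathcal K .
\end{equation}
Define $H_n(h_n,y_n):=\gamma_n\cdot h_n+\lambda_ny_n$. Under this rule, the left side of \eqref{lagr} is the expected profit of any strategy with second-moment matrix $K$. Therefore $x$ is optimal among all strategies.

\medskip
\noindent\underline{Step 3}: Since $x$ is optimal, \eqref{FOC} holds. Multiplying it by $h_n$ and using that $x$ is inconspicuous, we obtain
\[
\E[(\tv-P_n)h_n]=\sum_{m\ge n}\Gamma_{mn}\E[x_mh_n]=0 .
\]
Moreover, $\E[y_nh_n]=0$ and \eqref{fixed} give $\E[(\tv-P_n)y_n]=0$. All these variables are centered and jointly normal. Hence $P_n=\E[\tv|\G_n]$. \qed

\subsection{Proof of Lemma \ref{lem:rep}}

Because $\E[y_n(\tv-P_n)]=0$ and $\E[u_n\tv]=0$, we have $\E[x_n(\tv-P_n)]=\E[u_nP_n]$. The variable $u_n$ is independent of $\G_{n-1}$ and measurable with respect to $\G_{n+\ell}$. Therefore
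\[
\E[u_n\Delta P_m]=0\qquad\text{unless }n\le m\le n+\ell .
\]
It follows that $f_n(0)=\E[u_nP_n]$ and $f_n(1)=\E[u_n\tv]=0$.

For $|z|=1$, put $S_z:=\sum_{m=r}^{s+\ell}z^m\Delta P_m$. Martingale increments are orthogonal, so $\|S_z\|=\|P_{s+\ell}-P_{r-1}\|$. For $r\le n\le s$ we have $\E[u_nS_z]=z^nf_n(z)$. Bessel's inequality for the orthonormal family $u_r,\dots,u_s$ gives \eqref{bessel}. \qed

\subsection{Proof of Lemma \ref{lem:poly}}

Let $e_1,e_2$ be the standard basis of $\mathbb C^2$.

\medskip
\noindent\underline{Statement (i)}: By the Fej\'er--Riesz theorem, there is a polynomial $q$ of degree at most $k-1$ with $|p|^2+|q|^2=1$ on the unit circle. Write $\Psi:=(p,q)^\top=\sum_{i=0}^{k-1}\Psi_iz^i$. We claim that there are rank-one orthogonal projections $Q_1,\dots,Q_{k-1}$ such that
\begin{equation}\label{lattice}
\Psi(z)=\big(Q_1+z(I-Q_1)\big)\cdots\big(Q_{k-1}+z(I-Q_{k-1})\big)\Psi(1).
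\end{equation}

The claim is trivial for $k=1$. For $k\ge2$, the coefficient of $z^{k-1}$ in the identity $|\Psi(z)|^2=1$ shows that $\Psi_0$ and $\Psi_{k-1}$ are orthogonal. Hence there is a rank-one orthogonal projection $Q_1$ with $Q_1\Psi_0=\Psi_0$ and $Q_1\Psi_{k-1}=0$. The function $(Q_1+z^{-1}(I-Q_1))\Psi(z)$ is then a polynomial of degree at most $k-2$. It has unit length on the circle and equals $\Psi(1)$ at $z=1$. Induction gives \eqref{lattice}.

Let $w_j$ be a unit vector in the range of $Q_j$, and put $w_0:=e_1$ and $w_k:=\Psi(1)$. The angle $d(w,w'):=\arccos|\langle w,w'\rangle|$ is a metric on the complex lines in $\mathbb C^2$, under which they form a round sphere of radius $1/2$. Let $\alpha_j:=d(w_{j-1},w_j)\in[0,\pi/2]$. The triangle inequality gives $\sum_j\alpha_j\ge d(w_0,w_k)=\varphi$. Setting $z=0$ in \eqref{lattice}, we obtain
\begin{equation}\label{cosines}
|p(0)|=\prod_{j=1}^k\cos\alpha_j\le\cos^k\Big(\frac1k\sum_{j=1}^k\alpha_j\Big)\le\cos^k(\varphi/k),
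\end{equation}
where the first inequality uses the strict concavity of $\log\cos$.

\medskip
\noindent\underline{Statement (ii)}: Apply (i) with $k=\ell+1$ and $\varphi=\pi/2$. If $|p(0)|=\kappa_\ell$, both inequalities in \eqref{cosines} are equalities, so every $\alpha_j$ equals $\theta:=\theta_\ell$. The lines of $w_0,\dots,w_k$ are then equally spaced along a shortest path from the line of $e_1$ to the line of $e_2$. These paths are $t\mapsto(\cos t,e^{i\beta}\sin t)$, $0\le t\le\pi/2$, for real $\beta$. Replacing $q$ by $e^{-i\beta}q$, we may assume that $\beta=0$.

Let $R$ be the rotation by $\theta$, and let $Z:=\operatorname{diag}(1,z)$. Then $w_j$ is a multiple of $R^je_1$, and $Q_j+z(I-Q_j)=R^jZR^{-j}$. The product \eqref{lattice} becomes
\[
\Psi(z)=c\,(RZ)^{k-1}Re_1=c\,(RZ)^ke_1,\qquad |c|=1.
\]
The matrix $RZ$ is the one in \eqref{AB}. Thus $p=cf^*$, and $p(0)=\kappa_\ell$ forces $c=1$.

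\medskip
\noindent\underline{Statement (iii)}: For $z=e^{i\omega}$, the matrix $e^{-i\omega/2}RZ$ has determinant one and trace $2\cos\theta\cos(\omega/2)$. For $1\le j\le\ell$ we have $|\cos2j\theta|<\cos\theta$. Hence there are distinct $\omega_j\in(0,2\pi)$ with $\cos\theta\cos(\omega_j/2)=\cos2j\theta$. At $\omega_j$ the matrix has the distinct eigenvalues $e^{\pm ij\pi/(\ell+1)}$, so its $(\ell+1)$-th power is $(-1)^jI$. Therefore $|f^*(e^{i\omega_j})|=1$. \qed

\subsection{Proof of Proposition \ref{prop:upper}}

Let $p:=\sum_{n=r}^sf_n$. By Lemma \ref{lem:rep}, $p$ has degree at most $\ell$, $p(1)=0$, and $p(0)$ is the left side of \eqref{window}. By \eqref{bessel} and the Cauchy--Schwarz inequality,
\[
|p(z)|\le\sqrt{s-r+1}\,\|P_{s+\ell}-P_{r-1}\|\qquad\text{for }|z|=1.
\]
Lemma \ref{lem:poly}(ii), after scaling, gives \eqref{window}. For the last statement take $r=1$ and $s=N$. \qed

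\subsection{Proof of Proposition \ref{prop:exist}}

For $K\in\mathcal K_0$, write $c_n$ and $t_n$ for the entries $\E[\tv x_n]$ and $\E[x_n^2]$. Since $|c_n|\le\sqrt{t_n}$, we have $c_n/(1+t_n)\le1/2$. Fix $0<\delta<1/(2N)$ and let $\lambda\in[\delta,1/2]^N$. The zero strategy has $U_\lambda=0$, while
\[
U_\lambda(K)\le\Big(N\sum_nt_n\Big)^{1/2}-\delta\sum_nt_n .
\]
Hence $U_\lambda$ is negative on $\mathcal K_0$ outside the compact convex set
\[
\mathcal K_1:=\Big\{K\in\mathcal K_0:\sum_nt_n\le N/\delta^2\Big\}.
\]
The set $\mathcal M(\lambda)$ of maximizers of $U_\lambda$ over $\mathcal K_0$ is therefore a nonempty convex subset of $\mathcal K_1$. The correspondence $\mathcal M$ has a closed graph. Define the continuous map
\[
\Lambda_n(K):=\max\Big\{\delta,\frac{c_n}{1+t_n}\Big\}\in[\delta,1/2].
\]
By Kakutani's theorem, $(\lambda,K)\mapsto\{\Lambda(K)\}\times\mathcal M(\lambda)$ has a fixed point in $[\delta,1/2]^N\times\mathcal K_1$.

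It remains to show that the floor $\delta$ does not bind. At the fixed point $c_n-\lambda_nt_n\le\lambda_n$, so $U_\lambda(K)\le N/2$. The strategy that orders $\tv/(2\lambda_n)$ in round $n$ and nothing otherwise is inconspicuous, and it earns $1/(4\lambda_n)$. Thus $\lambda_n\ge1/(2N)>\delta$ for every $n$, and \eqref{fixed} holds. Choose a Gaussian strategy with second-moment matrix $K$ and apply Proposition \ref{prop:equiv}(ii). \qed

\subsection{Proof of Proposition \ref{prop:main}}

The upper bound is Proposition \ref{prop:upper}. For the lower bound, fix $k\le\min\{\ell,N\}$ and put $M:=N-k+1$. Write
\[
A_k(z;\theta_k)=\sum_{i=0}^{k-1}a_iz^i,\qquad B_k(z;\theta_k)=\sum_{i=0}^{k-1}b_iz^i .
\]
By \eqref{ABprop}, $a_0=\cos^k\theta_k$ and $\sum_ib_i=\sin k\theta_k=\cos\theta_k$.

For $1\le j\le M$, define
\[
\eta_j:=\frac{\tv}{\sqrt M}+\epsilon_j-\frac1M\sum_{i=1}^M\epsilon_i .
\]
These variables are independent standard normals, and $\tv=M^{-1/2}\sum_{j=1}^M\eta_j$. Use further coordinates of $\epsilon$ as $\eta_j$ for the other indices in $\{2-k,\dots,N\}$, and as fictitious noise trades $u_j$ for $2-k\le j\le0$. Consider the strategy
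\[
x_n':=\frac1{a_0}\Big(\sum_{i=1}^{k-1}a_iu_{n-i}+\sum_{i=0}^{k-1}b_i\eta_{n-i}\Big).
\]
Its order flow is $y_n'=a_0^{-1}\sum_{i=0}^{k-1}(a_iu_{n-i}+b_i\eta_{n-i})$.

The autocovariances of $a_0y'$ are the Fourier coefficients of $|A_k|^2+|B_k|^2=1$. Hence the $y_n'$ are uncorrelated, with variance $a_0^{-2}$. It follows that $x_n'=y_n'-u_n$ is uncorrelated with $y_j'$ for $j<n$. It is also uncorrelated with $u_j$ for $j\le n-\ell$, because $k\le\ell$. So $x'$ is inconspicuous, and $\E[(x_n')^2]=a_0^{-2}-1$.

Each $\eta_j$ with $1\le j\le M$ enters $\sum_nx_n'$ with total weight $a_0^{-1}\sum_ib_i$, since $j+k-1\le N$. Therefore $\sum_n\E[\tv x_n']=a_0^{-1}\sqrt M\cos\theta_k$. Proposition \ref{prop:equiv}(i) gives $\Pi=\sum_n\lambda_n$ and
\[
\Pi\ge U_\lambda(x')=a_0^{-1}\sqrt M\cos\theta_k-(a_0^{-2}-1)\,\Pi .
\]
Rearranging, we obtain $\Pi\ge a_0\cos\theta_k\sqrt M=\kappa_k\sqrt{N-k+1}$. \qed

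\subsection{Proof of Corollary \ref{cor:limit}}

In normalized units $\Pi^K=\sqrt N$. The limit in (i) follows from Proposition \ref{prop:main} with $k=\ell$. We have $\log\kappa_\ell=\frac\pi2\,\theta_\ell^{-1}\log\cos\theta_\ell$. Since $\log\cos$ is strictly concave and vanishes at zero, this expression increases strictly as $\theta_\ell$ decreases. The expansion follows from $\log\cos\theta=-\theta^2/2+O(\theta^4)$.

In case (ii), Proposition \ref{prop:main} gives $\Pi/\Pi^K\le1$ and $\liminf\Pi/\Pi^K\ge\kappa_k$ for each fixed $k$. Let $k\to\infty$. \qed

\subsection{Proof of Proposition \ref{prop:prices}}

\noindent\underline{Statement (i)}: Let $\bar f_N:=N^{-1/2}\sum_nf_n$. This polynomial has degree at most $\ell$, is bounded by one on the unit circle, and vanishes at $1$. Moreover, $\bar f_N(0)=\Pi/\sqrt N\to\kappa_\ell$. The sequence is bounded in a finite-dimensional space, and by Lemma \ref{lem:poly}(ii) its only limit point is $f^*$. Hence $\bar f_N\to f^*$.

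For $|z|=1$, inequality \eqref{bessel} gives
\[
\frac1N\sum_{n}\big|\sqrt Nf_n(z)-\bar f_N(z)\big|^2=\sum_n|f_n(z)|^2-|\bar f_N(z)|^2\le1-|\bar f_N(z)|^2 .
\]
The right side tends to zero at the $\ell$ points of Lemma \ref{lem:poly}(iii). The left side vanishes at $z=1$. Each coefficient of a polynomial of degree at most $\ell$ is a fixed linear combination of its values at these $\ell+1$ points. This proves the first limit. The second is the case $j=0$, because $f_n(0)=\lambda_n$.

\medskip
\noindent\underline{Statement (ii)}: By (i) and the Cauchy--Schwarz inequality,
\[
\sum_{n=r}^s\lambda_n=\kappa_\ell\frac{s-r+1}{\sqrt N}+o(\sqrt N)
\]
uniformly in $r$ and $s$. Let $m=\lfloor\tau N\rfloor$. Applying \eqref{window} with $(r,s)=(1,m-\ell)$ gives $\liminf\|P_m\|^2\ge\tau$. For $\tau<1$, applying it with $(r,s)=(m+1,N)$ gives $\liminf\|\tv-P_m\|^2\ge1-\tau$; for $\tau=1$ this inequality is trivial. The two squared norms sum to one, so both converge.

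\medskip
\noindent\underline{Statement (iii)}: By \eqref{split}, $P_n-P_n^-=\lambda_ny_n$, and these variables are orthogonal. Let $Y:=\sum_n\lambda_ny_n$ and $\rho:=\|Y\|>0$. Equation \eqref{fixed} gives $\E[\tv Y]=\rho^2$, so the correlation between $Y$ and $\tv$ is $\rho$. Write $\rho=\sin\psi$ with $\psi\in(0,\pi/2]$. For $|z|=1$, define
\[
p(z):=\frac1{\rho\sqrt N}\,\E\Big[\Big(\sum_{n=1}^Nz^{-n}u_n\Big)\Big(\sum_{m=1}^Nz^m\lambda_my_m\Big)\Big].
\]
Since $x$ is inconspicuous, $\E[u_ny_m]=0$ unless $n\le m\le n+\ell-1$. Hence $p$ is a polynomial of degree at most $\ell-1$, with $p(0)=\Pi/(\rho\sqrt N)$. The Cauchy--Schwarz inequality gives $|p|\le1$ on the circle.

The number $p(1)$ is the correlation between $Y$ and $\sum_nu_n$. The latter variable is orthogonal to $\tv$, so $p(1)^2+\rho^2\le1$, that is, $|p(1)|\le\cos\psi$. Lemma \ref{lem:poly}(i) with $k=\ell$ yields
\[
\frac{\Pi}{\sqrt N}=\rho\,p(0)\le\cos\Big(\frac\pi2-\psi\Big)\cos^\ell\Big(\frac\psi\ell\Big).
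\]
The right side is a product of $\ell+1$ cosines whose angles sum to $\pi/2$. It is continuous on $[0,\pi/2]$ and attains its maximum $\kappa_\ell$ only at $\psi=\ell\theta_\ell$. The left side tends to $\kappa_\ell$, so $\rho\to\sin\ell\theta_\ell=\cos\theta_\ell$. Finally, (ii) with $\tau=1$ gives
\[
\sum_n\Var(P_n^--P_{n-1})=\|P_N\|^2-\rho^2\to\sin^2\theta_\ell .
\]
This completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:general}}

Step 1 proves the lower bound. Steps 2--4 prove the upper bound for an arbitrary sequence of strategies.

\medskip
\noindent\underline{Step 1}: Define
\[
\zeta:=\Phi^{-1}\big(F(\tv-)+\Phi(\epsilon_1)\,[F(\tv)-F(\tv-)]\big).
\]
Then $\zeta$ is standard normal and $\tv=F^{-1}(\Phi(\zeta))$ almost surely, so $\E[\tv\zeta]=C(F)$. Let the insider follow the Gaussian strategy of Proposition \ref{prop:exist}, with $\zeta$ in place of the payoff and $\epsilon_2,\epsilon_3,\dots$ as her randomization. Let $\lambda_n$ be the price impacts of that equilibrium.

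The variable $\hat u_n:=\E[u_n|\G_n]$ is jointly normal with $\zeta$, and $\E[\hat u_n\zeta]=\E\big[u_n\E[\zeta|\G_n]\big]=\lambda_n$. Hence $\E[\hat u_n|\zeta]=\lambda_n\zeta$. By Lemma \ref{lem:rep} and Proposition \ref{prop:main}, for $N\ge\ell$,
\[
\Pi(x)=\sum_n\E[\hat u_n\tv]=C(F)\sum_n\lambda_n\ge C(F)\,\kappa_\ell\sqrt{N-\ell+1}.
\]

\medskip
\noindent\underline{Step 2}: Consider the polynomials of degree at most $\ell$ that vanish at $1$, with the supremum norm on the unit circle. By Lemma \ref{lem:poly}(ii), the functional $p\mapsto p(0)$ has norm at most $\kappa_\ell$ on this space. The Hahn--Banach and Riesz representation theorems give a complex measure $\nu$ on the circle, of total variation at most $\kappa_\ell$, such that $p(0)=\int p\,d\nu$ for all such $p$. Let $g_j:=\operatorname{Re}\int z^j\,\nu(dz)$.

Fix any strategy. Write $D_m\xi:=\E[\xi|\G_m]-\E[\xi|\G_{m-1}]$, and recall that $D_mu_n=0$ unless $n\le m\le n+\ell$. Define
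\[
W_n:=\sum_{j=0}^\ell g_jD_{n+j}u_n .
\]
Since $\E[u_n\Delta P_m]=\E[\tv D_mu_n]$, Lemma \ref{lem:rep} gives
\begin{equation}\label{cov}
\Pi(x)=\sum_nf_n(0)=\sum_n\operatorname{Re}\int f_n\,d\nu=\sum_n\E[\tv W_n].
\end{equation}
The variable $W_n$ is $\G_{n+\ell}$-measurable, and $\E[W_n|\G_{n-1}]=0$. In particular, $\E[W_nW_m]=0$ for $|n-m|>\ell$. Conditional expectations are contractions in $L^3$, so $\E|W_n|^3$ is bounded by a constant that depends only on $\ell$.

\medskip
\noindent\underline{Step 3}: Let $J=\{r+1,\dots,r+L\}\subset\{1,\dots,N\}$ and $W_J:=\sum_{n\in J}W_n$. We claim that
\begin{equation}\label{block}
\E[W_J^2\,|\,\G_r]\le\kappa_\ell^2L .
\end{equation}
Let $\chi$ be the indicator of an event in $\G_r$. Multiplication by $\chi$ commutes with $D_m$ for $m>r$, so
\[
\chi W_J=\operatorname{Re}\int\sum_{m=r+1}^{r+L+\ell}z^mD_m\Big(\chi\sum_{n\in J}z^{-n}u_n\Big)\,\nu(dz).
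\]
The $D_m$ are mutually orthogonal projections. Hence the integrand has $L^2$ norm at most $\|\chi\sum_{n\in J}z^{-n}u_n\|$. This equals $\sqrt L\,\|\chi\|$, because $(u_n)_{n\in J}$ is independent of $\G_r$. Minkowski's inequality gives $\|\chi W_J\|\le\kappa_\ell\sqrt L\,\|\chi\|$, which proves \eqref{block}.

\medskip
\noindent\underline{Step 4}: Fix $L$, and let $M:=\lfloor N/(L+\ell)\rfloor$ and $r_k:=k(L+\ell)$. For $1\le k\le M$, put
\[
\xi_k:=L^{-1/2}\sum_{n=r_{k-1}+1}^{r_{k-1}+L}W_n .
\]
These blocks omit at most $M\ell+L+\ell$ rounds. By the last paragraph of Step 2, the sum of the omitted $W_n$ has $L^2$ norm at most $c\sqrt{N/L+L}$, where $c$ depends only on $\ell$.

The $\xi_k$ are martingale differences for the filtration $(\G_{r_k})$. Their third absolute moments are bounded uniformly in $N$ and $k$. By \eqref{block}, their conditional variances $s_k^2$ are at most $\kappa_\ell^2$. On an enlarged probability space, take independent standard normal variables $\zeta_k$, independent of everything else, and set
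\[
S_N:=M^{-1/2}\sum_{k=1}^M\Big(\xi_k+\sqrt{\kappa_\ell^2-s_k^2}\;\zeta_k\Big).
\]
The added terms are uncorrelated with $\tv$. Thus \eqref{cov} gives
\begin{equation}\label{last}
\Pi(x)\le\sqrt{ML}\;\E[\tv S_N]+c\sqrt{N/L+L}.
\end{equation}

The summands of $S_N$ are martingale differences with constant conditional variance $\kappa_\ell^2$ and uniformly bounded third absolute moments. Under these conditions, the martingale central limit theorem \citep[Section 3.2]{HH} shows that $S_N$ converges in distribution to $N(0,\kappa_\ell^2)$. Since $\E[S_N^2]=\kappa_\ell^2$, the quantile function $F_{S_N}^{-1}$ converges to $\kappa_\ell\Phi^{-1}$ in $L^2(0,1)$. The comonotone coupling maximizes covariance, so
\[
\E[\tv S_N]\le\int_0^1F^{-1}(q)F_{S_N}^{-1}(q)\,dq\longrightarrow\kappa_\ell\,C(F).
\]
Because $ML\le N$ and $C(F)>0$, inequality \eqref{last} implies
\[
\limsup_{N\to\infty}\frac{\Pi(x)}{\sqrt N}\le\kappa_\ell\,C(F)+\frac c{\sqrt L}.
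\]
Let $L\to\infty$. The sequence of strategies was arbitrary, so the same bound holds for $\overline\Pi_N$. Together with Step 1, this proves the proposition. \qed

\end{document}
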